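\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bR}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Commutators on arbitrary manifolds and domains]{Commutators and weights for the Riesz transform on arbitrary manifolds and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the Dirichlet or Neumann Laplacian of an arbitrary weighted Riemannian manifold, for instance of an arbitrary open subset of $\R^n$, and let $R=\nabla L^{-1/2}$. We define a BMO space and Muckenhoupt classes through the resolvent of $L$, and prove upper and lower commutator bounds with no doubling condition, no kernel estimates and no dependence on the dimension. The BMO norm always controls the iterated commutators of $R$ on $L^p$ for $p<2$, and is always controlled by them for $p\ge2$. The two-sided estimate holds on $L^2$ if and only if $R$ is bounded on $L^q$ for some $q>2$. We also give necessary conditions and sufficient conditions for one weight bounds and for two weight commutator bounds. Under non-negative Bakry--\'Emery curvature these conditions agree up to an arbitrarily small power.
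\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

In Euclidean harmonic analysis the Riesz transforms determine both the space BMO and the Muckenhoupt weights. The Riesz transform makes sense on every manifold. BMO and the $A^p$ classes, however, are defined by averages over balls, and on a general manifold or domain such averages say little about the Laplacian. The purpose of this paper is to restore the connection without assumptions on the geometry.

\subsection{Background and Main Results}

Coifman, Rochberg and Weiss \cite{CRW} proved that on $\R^n$ the norm of the commutator $[b,R]=bR-Rb$ with the vector Riesz transform is comparable to $\|b\|_{\BMO}$. Bloom \cite{Bl}, for $n=1$, and Holmes, Lacey and Wick \cite{HLW} found the two weight form of this theorem: if $\mu,\lambda\in A^p$ and $\nu=(\mu/\lambda)^{1/p}$, then
\begin{equation}\label{bloom}
\|[b,R]:L^p_\mu\to L^p_\lambda\|\approx\|b\|_{\BMO_\nu}.
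\end{equation}
Duong, Holmes, Li, Wick and Yang \cite{DHLWY} raised three questions about other operators $L$.
\begin{itemize}
\item Does \eqref{bloom} have a counterpart for $\nabla L^{-1/2}$?
\item Which BMO space should appear in it?
\item Which weights belong to $L$?
\end{itemize}
They answered these for the Neumann Laplacian on a half-space. For the Dirichlet Laplacian they showed that the usual BMO space associated with $L$ is the wrong one. Bui and Ly \cite{BL} recently found a similar failure for the Laplacian with drift.

The general results obtained so far rest on geometric hypotheses. Lower bounds come from a non-degenerate kernel on a doubling space \cite{LOR,Hy,DGKLWY}. Upper bounds on manifolds use doubling and Gaussian heat kernel bounds \cite{AM}, or a curvature bound together with a pointwise Poisson $A^p$ condition \cite{DPS}; see \cite{DKP} for a related result on the functional calculus. With no hypotheses, even the unweighted bound for $1<p<2$, conjectured by Coulhon and Duong, was proved only recently. It is due to Chen, Jiang, Li and Li \cite{CJLL}, who used the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{Ou}. We know of no earlier Muckenhoupt or commutator theory for the Riesz transform in that generality.

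Throughout, $X$ is a Riemannian manifold, not necessarily complete or connected, and $m$ is a measure with a smooth positive density. The operator $L\ge0$ is defined by the form $\int|\nabla u|^2dm$ on $\F=W^{1,2}_0(X)$ (Dirichlet) or on $\F=W^{1,2}(X)$ (Neumann). Put
$$R=\nabla L^{-1/2},\qquad \bR=\begin{pmatrix}0&R^*\\ R&0\end{pmatrix},\qquad J_t=(1+tL)^{-1},$$
with $R=0$ on $\ker L$. The operator $\bR$ acts on pairs consisting of a function and a vector field, so a bound for $\bR$ is a bound for both $R$ and $R^*$. Symbols $b$ are real and measurable. Weights are measurable, and positive and finite almost everywhere. We write $\|S\|_p$ for the norm of an operator $S$ on $L^p(m)$.

Our substitute for averages over balls is the quantity
$$\delta_p(E,F)=\sup_{t>0}\|\one_EJ_t\one_F\|_p,\qquad E,F\subset X.$$
On $\R^n$ it is comparable to $\sup_Q(|E\cap Q|/|Q|)^{1/p}(|F\cap Q|/|Q|)^{1/p'}$, with constants depending on $n$. We say that $w\in A^p_L$ if
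$$[w]_{A^p_L}=\sup_{t>0}\|J_t:L^p_w\to L^p_w\|<\infty .$$
We let $\|b\|_{\BMO(L)}$ be the infimum of all $\Lambda>0$ such that
$$\delta_2\big(\{b\ge s+d\},\{b\le s\}\big)\le e^{1-d/\Lambda}\qquad(s\in\R,\ d>0).$$
By \eqref{dw} and Lemma \ref{l-sum} below, $b\in\BMO(L)$ if and only if $e^{\ep b}\in A^2_L$ for some $\ep>0$. On $\R^n$ we thus recover $A^p$ and BMO. For the Neumann Laplacian of $\{x_n\ne0\}$, the class $A^p_L$ is the one introduced in \cite{DHLWY}.

Write $\ad_bS=[b,S]$, and measure all the commutators of $R$ together by
$$\mathcal C_p(b)=\sup_{k\ge1}\big(\|\ad_b^kR\|_p/k!\big)^{1/k}.$$
Our first result determines exactly where the Coifman--Rochberg--Weiss theorem holds in this form.

\begin{theorem}\label{t-crw}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] If $p<2$, then $\mathcal C_p(b)\le C_p\|b\|_{\BMO(L)}$.
\item[(b)] If $p\ge2$, then $\|b\|_{\BMO(L)}\le C_p\,\mathcal C_p(b)$.
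\item[(c)] If $R$ is bounded on $L^q$ for some $q>2$, then
$$\mathcal C_p(b)\approx\|b\|_{\BMO(L)}\qquad(1<p<q),$$
with constants depending only on $p$, $q$ and $\|R\|_q$. Conversely, if this equivalence holds for $p=2$ and all $b$, then $R$ is bounded on $L^q$ for some $q>2$.
\end{itemize}
\end{theorem}

The hypothesis of (c) holds, for example, for the Dirichlet Laplacian of a bounded Lipschitz domain \cite{Sh}, under the gradient estimate of \cite{CDLY}, and, by \cite{Ba}, under the condition
\begin{equation}\tag{BE}
X\text{ is complete},\qquad dm=e^{-\varphi}d{\rm vol},\qquad {\rm Ric}+{\rm Hess}\,\varphi\ge0.
\end{equation}
Condition (BE) covers $\R^n$, Gauss space and the Laplacian with drift. The last two are not doubling.

The second result concerns the weights.

\begin{theorem}\label{t-w}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] If $\bR$ has norm at most $K$ on $L^p_w$, where $K\ge1$, then $[w^r]_{A^p_L}\le C_{p,r}K^{2r}$ for all $0<r<1$.
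\item[(b)] If $p<2$ and $w^r\in A_L^{p/(2-p)}$ for some $r>2/(2-p)$, then $R$ is bounded on $L^p_w$.
\item[(c)] Under {\rm(BE)}, $\|\bR:L^p_w\to L^p_w\|\le C_{p,r}[w^r]_{A^p_L}^{1/r}$ for all $r>1$.
\end{itemize}
In particular, under {\rm(BE)}, $\bR$ is bounded on $L^p_{w^r}$ for some $r>1$ if and only if $w^r\in A^p_L$ for some $r>1$.
\end{theorem}

On $\R^n$ the condition in (b) describes $A^p\cap RH_{(2/p)'}$, the class that appears in \cite{AM} under doubling and Gaussian bounds.

For two weights, let $d_b(E,F)=\max(\inf_Eb-\sup_Fb,\ \inf_Fb-\sup_Eb,\ 0)$. For $\theta>0$ put
$$\|b\|_{\mu,\lambda,\theta}=\sup_{E,F}\ d_b(E,F)\Big(\frac{\inf_E\lambda}{\sup_F\mu}\Big)^{1/p}\delta_p(E,F)^\theta .$$
Here the sets have positive measure, and infima and suprema over sets are essential ones. This quantity decreases as $\theta$ increases.

\begin{theorem}\label{t-bloom}
Let $1<p<\infty$.
\begin{itemize}
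\item[(a)] If $\bR$ has norm at most $K$ on $L^p_\mu$ and on $L^p_\lambda$, then for all $\theta>1$
$$\|b\|_{\mu,\lambda,\theta}\le C_{p,\theta}K\,\|[b,\bR]:L^p_\mu\to L^p_\lambda\|.$$
\item[(b)] If $p<2$, $\mu,\lambda\in A^p_L$ and $0<\theta<1-p/2$, then
$$\|[b,R]:L^p_\mu\to L^p_\lambda\|\le C\|b\|_{\mu,\lambda,\theta}.$$
\item[(c)] Under {\rm(BE)}, if $\mu,\lambda\in A^p_L$ and $0<\theta<1$, then
$$\|[b,\bR]:L^p_\mu\to L^p_\lambda\|\le C\|b\|_{\mu,\lambda,\theta}.$$
\end{itemize}
In {\rm(b)} and {\rm(c)}, $C$ depends only on $p$, $\theta$, $[\mu]_{A^p_L}$ and $[\lambda]_{A^p_L}$.
\end{theorem}

The limits of these results are as follows. We do not reach the endpoints $r=1$ and $\theta=1$. Without (BE), the necessary and the sufficient conditions in Theorems \ref{t-w} and \ref{t-bloom} differ by a fixed power. The exact equivalence in Theorem \ref{t-crw} uses commutators of all orders; for a single commutator we have only the bounds of Theorem \ref{t-bloom}.

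\subsection{Structure and Main Methods}

We cut $X$ into level sets of the symbol and of the weights. This reduces all three theorems to comparing the Riesz transform with $\delta_p(E,F)$ on a pair of sets. Describing BMO by pairs of sets goes back to Garnett and Jones \cite{GJ}, and the use of an extra power of the weight to Neugebauer \cite{Ne}. The comparison has three steps.

(1) The maximal function $f^*$ of a function supported in $F$ is small on $E$ when $\delta_p(E,F)$ is small. In place of a covering lemma we use Bishop's upcrossing inequality \cite{Bi} and a ranking of the time scales.

(2) The Riesz transform is small where $f^*$ is small:
$$\int_{\{f^*\le\alpha\}}|Rf|^2\le4\alpha\|f\|_1 .$$
This gives a short proof of the weak type $(1,1)$ bound of \cite{CJLL}. What matters here is that the exceptional set is a level set of $f^*$. The proof truncates the Poisson integral by a concave function. Nonlinear functions of the Poisson integral were already used by Stein \cite{St} for square functions.

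(3) For the lower bounds there is no kernel estimate to use. Instead we apply the chain rule to $e^{i\zeta u}$ with $u=L^{-1/2}f$. This recovers the semigroup means of $f$ from the functions $R^*(e^{i\zeta u}Rf)$.

Section \ref{s-pre} collects preliminaries. Sections \ref{s-max}, \ref{s-up} and \ref{s-low} carry out the three steps. The theorems are proved in Section \ref{s-proofs}.

\section{Preliminaries}\label{s-pre}

Constants depend only on the exponents and norms involved, and never otherwise on $X$. The letter $\eta$ denotes an arbitrary number in $(0,1)$. Weighted norms of an $L^2$-bounded operator $S$ are computed on functions that also lie in $L^2$. The norm of $\ad_b^kS$ means the supremum of the norms of $\ad_b^k(\one_GS\one_G)$ over the sets $G$ on which $b$ is bounded.

\subsection{The semigroups of $L$}

The semigroup $e^{-sL}$ is given by symmetric sub-Markov kernels. Bounded elements of $\F$ form an algebra, and $\F$ is stable under smooth Lipschitz functions that vanish at $0$. Let $B=L^{1/2}$, and let $\Pi$ be the orthogonal projection onto $\ker L$. Then
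\begin{equation}\label{polar}
\nabla u=RBu,\quad Bu=R^*\nabla u\quad(u\in\F),\qquad R^*R=I-\Pi,\qquad R\Pi=0.
\end{equation}
The Poisson semigroup $P_t=e^{-tB}$ and its means $\bar P_t=t^{-1}\int_0^tP_s\,ds$ are given by
\begin{equation}\label{sub}
P_t=\int_0^\infty e^{-sL}\frac{te^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}}\,ds,\qquad
\bar P_t=\int_0^\infty e^{-sL}\frac{1-e^{-t^2/4s}}{t\sqrt{\pi s}}\,ds .
\end{equation}
In particular, the kernel $P_t/t$ decreases in $t$. The first density is at most $Ct(t^2+s)^{-3/2}$, which is a mixture of exponential densities of total mass $2C$. The second is at least $ct^{-2}e^{-s/t^2}$. Hence, for $f\ge0$,
\begin{equation}\label{comp}
f^*:=\sup_{t>0}P_tf\le C\sup_{t>0}J_tf,\qquad J_{t^2}f\le C\bar P_tf.
\end{equation}
By the Hopf--Dunford--Schwartz theorem, $\sup_tJ_t|f|$ is of weak type $(1,1)$ and of strong type $(2,2)$, with absolute constants.

Symmetry and interpolation with $L^1$ or $L^\infty$ give
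\begin{equation}\label{dp}
\delta_p(E,F)=\delta_{p'}(F,E)\le1,\qquad \delta_p(E,F)\le\delta_s(E,F)^{\min(s/p,\,s'/p')}.
\end{equation}
Since $J_t\to I$ strongly as $t\to0$, we have $\delta_p(E,F)=1$ if $m(E\cap F)>0$. Directly from the definitions,
\begin{equation}\label{dw}
\delta_p(E,F)\le[w]_{A^p_L}\big({\textstyle\sup_Fw/\inf_Ew}\big)^{1/p}.
\end{equation}

\subsection{Operators on pairs of sets}

In the next three lemmas, $S$ is a linear operator that is bounded on $L^2$.

\begin{lemma}\label{l-int}
Let $1<p_0<p<p_1<\infty$ and $0<\ep\le1$. Suppose that $\|S\|_{p_0},\|S\|_{p_1}\le A$, and that $m(|S\one_G|>\tau)\le(A\ep/\tau)^pm(G)$ for all $\tau>0$ and all $G$ of finite measure. Then $\|S\|_p\le CA\ep^{1-\eta}$.
\end{lemma}

\begin{proof}
Put $1/q_i=(1-\eta)/p+\eta/p_i$ for $i=0,1$. Interpolation of restricted weak type estimates \cite[Theorem 1.4.19]{Gr} gives $\|S\|_{q_i}\le CA\ep^{1-\eta}$. Now interpolate between $q_0$ and $q_1$.
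\end{proof}

\begin{lemma}\label{l-sum}
Let $\kappa>1$. Suppose that $\|\one_ES\one_F\|_p\le A\min\big(1,K(\sup_Fw/\inf_Ew)^{1/p}\big)^\kappa$ for all $E,F$. Then $S$ has norm at most $C_\kappa AK$ on $L^p_w$.
\end{lemma}

\begin{proof}
Let $X_i=\{2^i\le w^{1/p}<2^{i+1}\}$. For fixed $d$, the blocks $\one_{X_{i+d}}S\one_{X_i}$ act from disjoint sets to disjoint sets. Their sum over $i$ therefore has norm at most $2^{d+1}A\min(1,2^{1-d}K)^\kappa$ on $L^p_w$. Sum over $d\in\mathbb Z$.
\end{proof}

\begin{lemma}\label{l-gap}
If $d=d_b(E,F)>0$ and $k\ge1$, then
$$\|\one_ES\one_F:L^p_\mu\to L^p_\lambda\|\le d^{-k}\|\ad_b^kS:L^p_\mu\to L^p_\lambda\|.$$
\end{lemma}

\begin{proof}
We may assume that $b$ is bounded on $E\cup F$, with $b\ge d$ on $E$ and $b\le0$ on $F$. On operators from $F$ to $E$, the semigroup $Y\mapsto e^{-\tau b}Ye^{\tau b}$ has generator $-\ad_b$. It has norm at most $e^{-\tau d}$, with or without weights. The lemma follows from the resulting formula
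\[\one_ES\one_F=\frac1{(k-1)!}\int_0^\infty\tau^{k-1}e^{-\tau b}\ad_b^k(\one_ES\one_F)e^{\tau b}\,d\tau.\qedhere\]
\end{proof}

\section{The maximal function on a pair of sets}\label{s-max}

\begin{prop}\label{p-max}
Let $1<p<\infty$, and let $f$ be integrable with $0\le f\le\one_F$. Then for $\alpha>0$
$$m(E\cap\{f^*>\alpha\})\le C_{p,\eta}\,\alpha^{-p}\,\delta_p(E,F)^{p(1-\eta)}\|f\|_1 .$$
\end{prop}

\subsection{Reduction to a Markov chain}

Let $T$ be a Markov kernel, so that $T1=1$, with a $\sigma$-finite invariant measure $m$. Put $S_n=\sum_{0\le i<n}T^i$ and $A_n=S_n/n$. Let $0<\delta\le\frac12$, and suppose that $\|\one_EA_n\one_F\|_p\le\delta$ for all $n\ge1$. We shall prove, for integrable $f$ with $0\le f\le\one_F$, that
\begin{equation}\label{disc}
m\big(E\cap\{\sup_nA_nf>8\alpha\}\big)\le C_p(\delta/\alpha)^p\log^{p+5}(1/\delta)\,\|f\|_1 .
\end{equation}

This extends to symmetric sub-Markov $T$. Indeed, equip $X\times\mathbb Z$ with the measure $m$ on level $0$ and $(1-T1)m$ on every other level. From level $0$, move by $T$ within that level, and move one level up with the remaining probability. From any other level, move one level up. This Markov chain preserves the measure, and its powers compressed to level $0$ are the $T^i$.

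Let us deduce Proposition \ref{p-max}. If $\delta_p(E,F)\ge1/(2e)$, it follows from $f^*\le1$ and the weak type $(1,1)$ bound. Otherwise $E$ and $F$ are disjoint. Take $T=J_\ep$. For $t\ge2\ep$ and $\rho=1-\ep/t$ we have $J_t=(1-\rho)\sum_{i\ge1}\rho^{i-1}T^i$. Hence $A_n\le n^{-1}I+eJ_{n\ep}$, and so $\|\one_EA_n\one_F\|_p\le e\delta_p(E,F)$. Abel means are convex combinations of Ces\`aro means, so $J_tf\le2\sup_nA_nf$ for $t\ge2\ep$. Apply \eqref{disc}, let $\ep\to0$ and use \eqref{comp}.

\subsection{Upcrossings and energy}

In the rest of this section $T$ is Markov, $f$ is integrable, $0\le f\le1$ and $0<\alpha\le1$. For $0<\gamma\le1$, call a pair $n<n'$ a \emph{$\gamma$-drop} at $y$ if
$$A_nf(y)>(1+\gamma)A_{n'}f(y)+\gamma\alpha .$$
Let $D_\gamma(y)$ be the supremum of the lengths of sequences of $\gamma$-drops $n_1<n_1'\le n_2<n_2'\le\cdots$ at $y$.

\begin{lemma}\label{l-drop}
$\int fD_\gamma\,dm\le C\gamma^{-2}\log\big(2/(\gamma\alpha)\big)\|f\|_1$.
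\end{lemma}

\begin{proof}
Fix $0<a<c$ and $n_0\ge1$. Let $N(y)$ be the largest $N$ for which there are $1\le s_1<\dots<s_{2N-1}\le n_0$ with $A_{s_i}f(y)>c$ for odd $i$ and $A_{s_i}f(y)<a$ for even $i$. Put $N(y)=0$ if there is none. Bishop's inequality is
\begin{equation}\label{bishop}
\int fN\,dm\le\frac c{c-a}\|f\|_1 .
\end{equation}
We include his argument. Put $\phi=f/c-1$, $\psi=f/a-1$ and $\kappa=1/a-1/c$. Let
$$V=\sup\big(S_{t_1}\phi-S_{t_2}\psi+S_{t_3}\phi-\dots+S_{t_{2r-1}}\phi\big),$$
the supremum being over $r\ge1$ and $0\le t_1\le\dots\le t_{2r-1}\le n_0$. Two equal neighbours contribute $-\kappa S_tf\le0$ and may be deleted. So at each point the supremum is attained by a strictly increasing list. The constant terms have a non-positive sum, so $0\le V\le(n_0+1)S_{n_0}f/c\in L^1$.

A maximizing list has $r\ge N$. If not, put $t_0=0$ and $t_{2r}=\infty$, and take the least $i\ge1$ with $s_{i+1}\le t_i$. Then $t_{i-1}<s_i<s_{i+1}\le t_i$. Inserting $s_i,s_{i+1}$ adds two positive terms, a contradiction.

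Now use $S_t=I+TS_{t-1}$ for each non-zero entry of the list. This gives
$$V\le\phi_+-(N-1)\kappa f+TV.$$
Since $\phi_+\le f/c$ and $\int TV=\int V$, integration yields \eqref{bishop}. We may let $n_0\to\infty$.

Finally put $a_i=\frac12\gamma\alpha(1+\gamma/3)^i$ for $i\ge0$. Given a $\gamma$-drop, the least $i$ with $a_i>A_{n'}f(y)$ satisfies $a_{i+1}<A_nf(y)\le1$. There are at most $C\gamma^{-1}\log(2/(\gamma\alpha))$ such indices. Apply \eqref{bishop} with $(a,c)=(a_i,a_{i+1})$ and sum.
\end{proof}

For $k\ge0$ put
$$u_k=A_{2^k}f,\qquad e_k=\sum_{l\ge k}\iint|u_l(x)-u_l(y)|^2A_{2^k}(x,dy)\,dm(x).$$

\begin{lemma}\label{l-en}
$\sum_ke_k\le C\|f\|_2^2\le C\|f\|_1$.
\end{lemma}

\begin{proof}
For real $u\in L^2$,
$$\iint|u(x)-u(y)|^2T^i(x,dy)\,dm(x)=\|T^iu-u\|_2^2+\big(\|u\|_2^2-\|T^iu\|_2^2\big).$$
We take $u=u_l$, average over $i<2^k$, and sum over $k\le l$. For the first term, the unitary dilation theorem and the spectral theorem reduce the claim to the elementary bound
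$$\sup_{\tau>0}\sum_{k\le l}\min(2^k\tau,1)^2\min\big(1,(2^l\tau)^{-1}\big)^2<\infty .$$
For the second term, $Q(u)=(\|u\|_2^2-\|Tu\|_2^2)^{1/2}$ is a seminorm, and the numbers $Q_j=Q(T^jf)$ satisfy $\sum Q_j^2\le\|f\|_2^2$. The second term equals
$$\sum_{r<i}Q(T^ru_l)^2\le2^k\Big(2^{-l}\sum_{j<2^{l+1}}Q_j\Big)^2 .$$
By Hardy's inequality, the sum over $k\le l$ is at most $C\sum Q_j^2$.
\end{proof}

\subsection{Proof of \eqref{disc}}

By Hopf's weak type inequality and the bound $A_nf\le1$, we may assume that $\delta^{p'}\le\alpha\le1$. Fix an integer $\ell$ with $3\le\ell\le C_p\log(1/\delta)$ such that
\begin{equation}\label{ell}
2^{-\ell}\le\alpha/(18\ell),\qquad 2^{-\ell/2}\le\alpha^3\delta^p .
\end{equation}
We have $\sup_nA_nf\le2\sup_ku_k$. After splitting the indices modulo $\ell$, it suffices to prove
\begin{equation}\label{goal}
m\big(E\cap\{\max_{k\in\Lambda_0}u_k>4\alpha\}\big)\le C\ell^{p+4}(\delta/\alpha)^p\|f\|_1
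\end{equation}
for every finite set $\Lambda_0$ of indices whose gaps are at least $\ell$.

Given $\Lambda_j$, list it in increasing order. Let $\Lambda_{j+1}$ consist of its odd-numbered or of its even-numbered elements, whichever has the smaller sum of the $e_k$. If $\Lambda_j$ has at most one element, take $\Lambda_{j+1}=\emptyset$. By Lemma \ref{l-en},
\begin{equation}\label{half}
\sum_{k\in\Lambda_j}e_k\le C2^{-j}\|f\|_1 .
\end{equation}
Say that $k$ has \emph{rank} $j(k)=j$ if $k\in\Lambda_j\setminus\Lambda_{j+1}$. In that case let $k^+$ be the next element of $\Lambda_j$. It exists for all but at most one $k$ of each rank, and it lies in $\Lambda_{j+1}$. If $k<k'$ have the same rank, then $k^+\le k'-\ell$.

Put $M_j=\max_{k\in\Lambda_j}u_k$, with $\max\emptyset=0$. The set $\{M_0>4\alpha\}$ is covered by $\{M_\ell>3\alpha\}$ and the sets
$$G_j=\{M_j>4\alpha-j\alpha/\ell,\ \ M_{j+1}\le4\alpha-(j+1)\alpha/\ell\},\qquad0\le j<\ell .$$

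\medskip\noindent{\bf Low ranks.}
Fix $j<\ell$ and put $\gamma=1/(9\ell)$. For $k$ of rank $j$ let $n=2^k$, and let $v=u_{k^+}$, or $v=0$ if $k^+$ does not exist. Put
$$\phi=f-(1+\gamma)v-2\gamma\alpha,\qquad F_k=\{\max_{i\le n}S_i\phi>\gamma\alpha n\}.$$
For $1\le i\le n$ we have $|T^iv-v|\le2^{-\ell}\le\gamma\alpha/2$, because $0\le f\le1$ and $k^+\ge k+\ell$. Thus
\begin{equation}\label{near}
\big|A_i\phi-\big(A_if-(1+\gamma)v-2\gamma\alpha\big)\big|\le\gamma\alpha .
\end{equation}
Moreover
\begin{equation}\label{dom}
S_i\phi\le\gamma\alpha n+S_i(f\one_{F_k})\qquad(0\le i\le n).
\end{equation}
This is clear off $F_k$. On $F_k$ it follows by induction from $S_i\phi=\phi+TS_{i-1}\phi$ and $\phi\le f$.

Let $x\in G_j$. Then some $k$ of rank $j$ has $u_k(x)>v(x)+9\gamma\alpha$ and $v(x)\le4\alpha$. By \eqref{near}, $A_n\phi(x)\ge2\gamma\alpha$. By \eqref{dom}, $A_n(f\one_{F_k})(x)\ge\gamma\alpha$.

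Next let $y\in F_k$, and choose $i\le n$ with $S_i\phi(y)>\gamma\alpha n$. Since $\phi\le1$, we have $i>\gamma\alpha n\ge2^{k-\ell}$. If $k^+$ exists, then \eqref{near} shows that $i<2^{k^+}$ is a $\gamma$-drop at $y$. The drops obtained from different $k$ of rank $j$ do not overlap. Hence $\sum_{j(k)=j}\one_{F_k}\le1+D_\gamma$. Lemma \ref{l-drop} and \eqref{ell} now give
$$(\gamma\alpha)^pm(E\cap G_j)\le\sum_{j(k)=j}\|\one_EA_{2^k}(f\one_{F_k})\|_p^p\le\delta^p\int f(1+D_\gamma)\le C\delta^p\ell^3\|f\|_1 .$$
The sum of $m(E\cap G_j)$ over $j<\ell$ therefore obeys the bound in \eqref{goal}.

\medskip\noindent{\bf High ranks.}
For $k\in\Lambda_\ell$ and $s\in[\alpha,2\alpha]$ put
$$z_k=u_k-\frac\alpha{j(k)},\qquad Z_k=\max_{l\in\Lambda_\ell,\ l>k}z_l,\qquad\beta_k=\frac\alpha{j(k)^7},$$
$$F_k(s)=\{Z_k-\beta_k\le s<z_k+\beta_k\}.$$
Let $Y$ be the set of $x$ such that, for some $k\in\Lambda_\ell$,
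$$A_{2^k}\big(x,\{y:\ \sup_{l\ge k}|u_l(y)-u_l(x)|>\beta_k\}\big)>\alpha/2 .$$
By Chebyshev's inequality, \eqref{half} and \eqref{ell},
$$m(Y)\le\sum_{k\in\Lambda_\ell}\frac{2e_k}{\alpha\beta_k^2}\le C\alpha^{-3}\sum_{j\ge\ell}j^{14}2^{-j}\|f\|_1\le C\delta^p\|f\|_1 .$$

Let $x\notin Y$ and $M_\ell(x)>3\alpha$. There is a largest $k\in\Lambda_\ell$ with $z_k(x)>s$, and it satisfies $Z_k(x)\le s$. Every $y$ with $\sup_{l\ge k}|u_l(y)-u_l(x)|\le\beta_k$ lies in $F_k(s)$. Therefore $A_{2^k}(f\one_{F_k(s)})(x)\ge u_k(x)-\alpha/2\ge\alpha/2$. It follows that
\begin{equation}\label{high}
(\alpha/2)^p\,m\big((E\cap\{M_\ell>3\alpha\})\setminus Y\big)\le\delta^p\int f\sum_{k\in\Lambda_\ell}\one_{F_k(s)}\,dm .
\end{equation}

We average this over $s$. Call $k$ \emph{active} at $y$ if $y\in F_k(s)$ for some $s\in[\alpha,2\alpha]$. The intervals $[Z_k(y),z_k(y))$ are pairwise disjoint, so
$$\frac1\alpha\int_\alpha^{2\alpha}\sum_k\one_{F_k(s)}(y)\,ds\le1+\sum_{k\text{ active at }y}2j(k)^{-7}.$$
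Suppose that $k$ has rank $j$, that it is active at $y$, and that $k^+$ exists. For a suitable $s$,
$$u_k(y)>s-\beta_k+\frac\alpha j,\qquad u_{k^+}(y)\le s+\beta_k+\frac\alpha{j+1}\le3\alpha .$$
Since $j\ge3$, we get $u_k(y)-u_{k^+}(y)>\alpha/(2j^2)$. So $2^k<2^{k^+}$ is a $\gamma_j$-drop at $y$, with $\gamma_j=1/(8j^2)$. Thus at most $1+D_{\gamma_j}(y)$ indices of rank $j$ are active at $y$. As $\log(1/\alpha)\le\ell\le j$, Lemma \ref{l-drop} gives $\int f(1+D_{\gamma_j})\le Cj^5\|f\|_1$.

The average of the right side of \eqref{high} is therefore at most $C\delta^p(1+\sum_jj^{-2})\|f\|_1$. This proves \eqref{goal}, and with it \eqref{disc} and Proposition \ref{p-max}.\qed

\section{Upper estimates for the Riesz transform}\label{s-up}

Under (BE) we use three known facts. First, $e^{-sL}1=1$. Second, $\|R\|_q\le C_q$ for $1<q<\infty$ \cite{Ba}. Third, if $0\le f\le1$ and $h=e^{-sL}f$, then
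\begin{equation}\label{ham}
s|\nabla h|^2\le h^2\log(1/h).
\end{equation}
This is Hamilton's estimate. It follows from the reverse logarithmic Sobolev inequality $s|\nabla h|^2/h\le e^{-sL}(f\log f)-h\log h$ of \cite[Theorem 5.5.2]{BGL}.

\subsection{Truncation of the Poisson integral}

\begin{lemma}\label{l-cz}
Let $f$ be integrable with $0\le f\le1$, and let $\alpha>0$.
\begin{itemize}
\item[(a)] On every $X$, $\displaystyle\int_{\{f^*\le\alpha\}}|Rf|^2dm\le4\alpha\|f\|_1$.
\item[(b)] Under {\rm(BE)}, $\displaystyle\int_{\{f^*\le\alpha\}}|Rf|^qdm\le C_{p,q}\,\alpha^{q-p}\|f\|_1$ for all $p>1$ and all integers $q>p$.
\end{itemize}
\end{lemma}

\begin{proof}
We may replace $f$ by $P_\ep f$ and let $\ep\to0$ at the end, since this does not increase $f^*$ or $\|f\|_1$. Then $U_t=P_tf$ is smooth on $[0,\infty)$ with values in the domain of $L$, and $\partial_t^2U=LU$.

Choose a smooth, concave, non-decreasing $\Phi$ which is the identity on $[0,\alpha]$, is constant on $[2\alpha,\infty)$, and satisfies $|\Phi''|\le C/\alpha$. Put
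$$v_t=\Phi(U_t),\qquad V_t=\int_0^tv_s\,ds.$$
Then $0\le V_t\le2\alpha t$. By the chain rule and \eqref{polar},
\begin{equation}\label{agree}
\nabla V_t=R(f-P_tf)\quad\text{on }\{f^*\le\alpha\}.
\end{equation}
The right side tends to $Rf$ in $L^2$ as $t\to\infty$.

(a) Let $\Psi_t=V_t+(1-\Phi'(U_t))(2\alpha t-V_t)$, which belongs to $\F$. Define $\Xi$ by $\Xi(0)=0$ and $\Xi'=\Phi\Phi'+2\alpha(1-\Phi')$, so that $0\le\Xi'\le2\alpha$. Since $-\Phi''(U)(2\alpha t-V)\ge0$, differentiation gives
$$\nabla U\cdot\nabla\Psi\ge\nabla v\cdot\nabla V,\qquad\partial_tU\,\partial_t\Psi\ge\partial_t\,\Xi(U).$$
Consequently
$$\frac d{dt}\langle\partial_tU,\Psi\rangle=\int\big(\nabla U\cdot\nabla\Psi+\partial_tU\,\partial_t\Psi\big)\,dm\ge\frac d{dt}\Big(\frac12\|\nabla V_t\|_2^2+\int\Xi(U_t)\,dm\Big).$$
As $\Psi_0=V_0=0$, we obtain
$$\tfrac12\|\nabla V_t\|_2^2\le2\alpha\|f\|_1+\langle\partial_tU_t,\Psi_t\rangle .$$
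We have $\|\Psi_t\|_2\le3t\|f\|_2$, because $1-\Phi'(U)\le U/\alpha$. Also $t\|\partial_tU_t\|_2\to0$ as $t\to\infty$, by the spectral theorem. Now \eqref{agree} gives (a).

(b) For $\alpha\ge1$ this follows from $\|R\|_q\le C_q$. Let $\alpha<1$, and choose $\eta$ so that $(1-2\eta)(q-1)=q-p$. Since $\nabla V_t=RBV_t$, it suffices by \eqref{agree} and Fatou's lemma to prove
\begin{equation}\label{bv}
\sup_t\|BV_t\|_q^q\le C\alpha^{q-p}\|f\|_1 .
\end{equation}
Under the first density in \eqref{sub}, the variable $t/\sqrt s$ has moments of all positive orders, independent of $t$. So \eqref{ham} and H\"older's inequality give $t|\nabla U|+t|\partial_tU|\le CU^{1-\eta}$. Hence
$$\sigma_t:=(L-\partial_t^2)v_t=-\Phi''(U)\big(|\nabla U|^2+|\partial_tU|^2\big)$$
lies in $L^1\cap L^\infty$, and $0\le t^2\sigma_t\le C\alpha^{1-2\eta}$.

The function $\rho_t=(\partial_t+B)v_t$ solves $(B-\partial_t)\rho=\sigma$, and tends to $0$ in $L^2$ as $t\to\infty$. Thus $\rho_t=\int_t^\infty P_{\tau-t}\sigma_\tau\,d\tau\ge0$. Since $BV_t=v_0-v_t+\int_0^t\rho_s\,ds$, we get
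\begin{equation}\label{W}
|BV_t|\le v_0+v_t+\int_0^1W_\ep\,d\ep,\qquad W_\ep=\int_0^\infty\tau P_{\ep\tau}\sigma_\tau\,d\tau .
\end{equation}
The first two terms satisfy $\|v_t\|_q^q\le(2\alpha)^{q-1}\|f\|_1$.

For $a>0$, Duhamel's formula gives
$$v_a\ge\int_0^aP_{a-t}\rho_t\,dt\ge\int_0^{a/2}\int_0^\tau P_{a+\tau-2t}\,\sigma_\tau\,dt\,d\tau .$$
Here $a/2\le a+\tau-2t\le3a/2$. Since $P_s/s$ decreases, it follows that
\begin{equation}\label{green}
\int_0^{a/2}\tau P_{s(\tau)}\sigma_\tau\,d\tau\le8v_a\qquad\text{whenever }2a\le s(\tau)\le4a .
\end{equation}
Integrating over $X$ and letting $a\to\infty$, we find $\int_0^\infty\tau\|\sigma_\tau\|_1\,d\tau\le8\|f\|_1$. Next use \eqref{green} with $a=\ep t/4$ for $\tau\le\ep t/8$, and the pointwise bound on $\sigma_\tau$ for larger $\tau$. This gives
$$\sup_t\Big\|\int_0^t\tau P_{\ep(t-\tau)}\sigma_\tau\,d\tau\Big\|_\infty\le\beta_\ep:=C\alpha^{1-2\eta}\log(8/\ep).$$

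We finish with Khasminskii's argument. Let $(Y_s)$ be the stationary reversible Markov process with semigroup $P_s$ and initial measure $m$. Then $W_\ep$ is the conditional expectation of $\int_0^\infty\tau\sigma_\tau(Y_{\ep\tau})\,d\tau$ given $Y_0$. Write $g_\tau=\tau\sigma_\tau$. By Jensen's inequality and reversibility,
\begin{align*}
\|W_\ep\|_q^q&\le q!\int_{\tau_1>\dots>\tau_q>0}\int_Xg_{\tau_1}P_{\ep(\tau_1-\tau_2)}\big(g_{\tau_2}\cdots P_{\ep(\tau_{q-1}-\tau_q)}g_{\tau_q}\big)\,dm\,d\tau\\
&\le8\,q!\,\beta_\ep^{q-1}\|f\|_1 ,
\end{align*}
where we integrate in $\tau_q,\tau_{q-1},\dots,\tau_1$ in turn. With \eqref{W}, this proves \eqref{bv}.
\end{proof}

Part (a), the weak type bound for $f^*$ and homogeneity show that $R$ is of weak type $(1,1)$. Hence $\|R\|_p\le C_p$ for $1<p\le2$ on every $X$.

\subsection{The Riesz transform on a pair of sets}

\begin{prop}\label{p-up}
Let $E,F\subset X$.
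\begin{itemize}
\item[(a)] If $1<p<2$ and $s=p/(2-p)$, then $\|\one_ER\one_F\|_p\le C_{p,\eta}\,\delta_s(E,F)^{(1-\eta)/2}$.
\item[(b)] If $R$ is bounded on $L^q$, $q>2$, and $1<p<q$, then $\|\one_ER\one_F\|_p\le C\delta_2(E,F)^c$. Here $c>0$ depends only on $p$ and $q$, and $C$ also on $\|R\|_q$.
\item[(c)] Under {\rm(BE)}, $\|\one_E\bR\one_F\|_p\le C_{p,\eta}\,\delta_p(E,F)^{1-\eta}$ for $1<p<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $f$ be the indicator of a subset of $F$ of finite measure, and let $\tau>0$.

(a) Put $\ep=\delta_s(E,F)^{1-\eta}$. By Proposition \ref{p-max} and Lemma \ref{l-cz}(a),
$$m(E\cap\{|Rf|>\tau\})\le C\big((\ep/\alpha)^s+\alpha\tau^{-2}\big)\|f\|_1 .$$
Choose $\alpha^{s+1}=\ep^s\tau^2$, or let $\alpha\to0$ if $\ep=0$. Since $s/(s+1)=p/2$, the bound becomes $C\ep^{p/2}\tau^{-p}\|f\|_1$. Apply Lemma \ref{l-int} with $p_1=2$, and recall that $\eta$ is arbitrary.

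(b) Interpolate (a) with the $L^q$ bound, and use \eqref{dp}.

(c) Put $\ep=\delta_p(E,F)^{1-\eta}$. By Proposition \ref{p-max} and Lemma \ref{l-cz}(b),
$$m(E\cap\{|Rf|>\tau\})\le C\big((\ep/\alpha)^p+\alpha^{q-p}\tau^{-q}\big)\|f\|_1 .$$
With $\alpha=\tau\ep^{p/q}$ this is $C\ep^{p(1-p/q)}\tau^{-p}\|f\|_1$. Taking $q$ large and applying Lemma \ref{l-int} gives the claim for $R$. The claim for $R^*$ follows by duality and \eqref{dp}.
\end{proof}

\section{A lower estimate for the Riesz transform}\label{s-low}

Define
$$\varrho_p(E,F)=\sup\int|Rf|\,|Rg|\,dm .$$
The supremum is over $f,g\in L^2$ supported in $F$ and $E$ respectively, with $\|f\|_p\le1$ and $\|g\|_{p'}\le1$.

\begin{prop}\label{p-low}
If $1<p<\infty$ and $E,F$ are disjoint, then $\delta_p(E,F)\le C_{p,\eta}\,\varrho_p(E,F)^{1-\eta}$.
\end{prop}

\begin{proof}
We may assume that $\varrho_p(E,F)<1$. Fix $\varrho$ with $\varrho_p(E,F)<\varrho<1$, and fix $t>0$. Let $f$ be the indicator of a subset of $F$ of finite measure. By \eqref{comp} and Lemma \ref{l-int}, it suffices to prove
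\begin{equation}\label{lowgoal}
m(E\cap\{\bar P_tf>4\alpha\})\le C\big(\varrho\log(e/\varrho)/\alpha\big)^p\|f\|_1 .
\end{equation}
Since $\bar P_t$ contracts $L^1$ and $L^\infty$, we may assume that $\varrho^{p'}\le\alpha\le1$. Put
$$\xi=1/(t\alpha),\qquad\tau=\varrho^{p+2p'}.$$

\medskip\noindent{\bf Step 1: the chain rule.}
Add a point $\partial$ to $X$, and make the kernels Markov by sending the missing mass to $\partial$. Let $K_s(x,dy)=s^{-1}P_s(x,dy)$. By \eqref{sub}, these kernels on $X\cup\{\partial\}$ decrease in $s$.

For $\sigma>0$ let $u=(B+\sigma)^{-1}f\in\F$. Put $u(\partial)=0$ and $D=D(x,y)=u(x)-u(y)$. For $0<\ep<t$ and $\zeta\ge0$ define
$$Z_\zeta(x)=\int\frac{1-e^{-i\zeta D}}{i\zeta}K_\ep(x,dy)=\int\Big(\frac{\sin\zeta D}\zeta-i\,\frac{1-\cos\zeta D}\zeta\Big)K_\ep(x,dy).$$
For $\zeta=0$ we take the limit, so that the integrand is $D$. The function $\psi=(e^{i\zeta u}-1)/(i\zeta)$ lies in $\F$, and $\nabla\psi=e^{i\zeta u}\nabla u$. Since $\ep^{-1}(I-P_\ep)=\bar P_\ep B$, \eqref{polar} gives
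\begin{equation}\label{Z}
Z_\zeta=e^{-i\zeta u}\bar P_\ep B\psi=e^{-i\zeta u}\bar P_\ep R^*(e^{i\zeta u}\nabla u).
\end{equation}

\medskip\noindent{\bf Step 2: a pointwise inequality.}
Let $G=D-\xi^{-1}\sin\xi D$. Integrating in $y$, we have
$$\bar P_tBu=\int DK_t=\int\frac{\sin\xi D}\xi K_t+\int GK_\ep-\int G\,(K_\ep-K_t).$$
The first term has modulus at most $1/(t\xi)=\alpha$. The second equals $Z_0-\operatorname{Re}Z_\xi$. For the third, note that
$$|G|\le2\min(\xi D^2,|D|)\le C\int_0^\xi\frac{1-\cos\zeta D}{\zeta^2}\,d\zeta\le C\int_{\tau\xi}^\xi\frac{1-\cos\zeta D}{\zeta}\,\frac{d\zeta}\zeta+C\tau\xi D^2 .$$
Since $0\le K_\ep-K_t\le K_\ep$ and $1-\cos\zeta D\ge0$, we conclude that
\begin{equation}\label{pt}
|\bar P_tBu|\le\alpha+|Z_0|+|Z_\xi|+C\int_{\tau\xi}^\xi|Z_\zeta|\frac{d\zeta}\zeta+C\tau\xi H,
\end{equation}
where $H=\int D^2(K_\ep-K_t)$. The kernel $K_\ep-K_t$ is non-negative, and it is symmetric on $X\times X$. Hence
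$$\|H\|_1\le2\langle(\bar P_\ep-\bar P_t)Bu,u\rangle\le t\|Bu\|_2^2\le t\|f\|_1 .$$
The middle step uses the spectral theorem and $1-(1-e^{-z})/z\le z/2$ for $z>0$.

\medskip\noindent{\bf Step 3: the limit.}
Put $\widetilde Z_\zeta=e^{-i\zeta u}R^*(e^{i\zeta u}Rf)$. By the definition of $\varrho_p$,
$$\|\one_E\widetilde Z_\zeta\|_p\le\varrho\|f\|_p\qquad\text{for all }\zeta\text{ and }\sigma.$$
By \eqref{Z}, the norms $\|Z_\zeta-\widetilde Z_\zeta\|_2$ are at most $2\|f\|_2$. Their upper limit as $\ep\to0$ is at most $\|\nabla u-Rf\|_2$.

As $\sigma\to0$ we have $Bu\to f-\Pi f$ in $L^2$. So $\nabla u\to Rf$ and $\bar P_tBu\to\bar P_tf-\Pi f$. On $E$ we have $f=0$, and therefore $\Pi f=-R^*Rf=-\widetilde Z_0$ there.

Choose first $\sigma$ and then $\ep$ small. Then \eqref{pt} gives $\bar P_tf\le\alpha+Y_1+Y_2+Y_3$ on $E$, where
$$\|\one_EY_1\|_p\le C\varrho\log(e/\tau)\|f\|_p,\qquad\|Y_2\|_1\le C\tau\alpha^{-1}\|f\|_1,$$
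and $\|Y_3\|_2$ is as small as we wish. By Chebyshev's inequality,
$$m(E\cap\{\bar P_tf>4\alpha\})\le C\big(\varrho\log(e/\tau)/\alpha\big)^p\|f\|_1+C\tau\alpha^{-2}\|f\|_1 .$$
Since $\tau\alpha^{-2}\le\varrho^p$, this proves \eqref{lowgoal}.
\end{proof}

\section{Proofs of Theorems \ref{t-crw}, \ref{t-w} and \ref{t-bloom}}\label{s-proofs}

\begin{proof}[\bf Proof of Theorem \ref{t-crw}]
{\bf The upper bounds.}
Let $p<2$, or let $p<q$ as in (c). By homogeneity we may assume that $\|b\|_{\BMO(L)}\le1$. Put $X_i=\{i\le b<i+1\}$, so that $\delta_2(X_i,X_j)\le e^{2-|i-j|}$. Proposition \ref{p-up} and \eqref{dp} give $\|\one_{X_i}R\one_{X_j}\|_p\le Ce^{-c|i-j|}$. Subtracting $j+\frac12$ from $b$ shows that each application of $\ad_b$ multiplies the norm of this block by at most $|i-j|+1$. Summing along diagonals as in Lemma \ref{l-sum}, we get
$$\|\ad_b^kR\|_p\le C\sum_{d\in\mathbb Z}(|d|+1)^ke^{-c|d|}\le C_1^k\,k! .$$

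\medskip\noindent{\bf The lower bounds.}
Let $\mathcal C_p(b)<N$, and suppose that $d_b(G,F)\ge d\ge eN$. Lemma \ref{l-gap} with $k=\lfloor d/(eN)\rfloor$ gives
$$\|\one_GR\one_F\|_p\le(kN/d)^k\le e^{1-d/(eN)}.$$
If $p>2$, interpolate this with the $L^{3/2}$ bound for $R$. If $p<2$, as in (c), interpolate with the $L^q$ bound. In every case
$$\|\one_GR\one_F\|_2\le Ce^{-cd/N}.$$
This also holds for $d<eN$, because $\|R\|_2\le1$.

Now let $E=\{b\ge s+d\}$, $F=\{b\le s\}$ and $G=\{b\ge s+d/2\}$. Splitting $\int|Rf||Rg|$ over $G$ and its complement gives
$$\varrho_2(E,F)\le\|\one_GR\one_F\|_2+\|\one_{X\setminus G}R\one_E\|_2\le Ce^{-cd/(2N)}.$$
By Proposition \ref{p-low}, $\delta_2(E,F)\le\min(1,Ce^{-c_1d/N})\le e^{1-c_2d/N}$. Hence $\|b\|_{\BMO(L)}\le N/c_2$.

\medskip\noindent{\bf The converse in (c).}
Suppose that $\mathcal C_2(b)\le C_0\|b\|_{\BMO(L)}$ for all $b$. We use the algorithm of Rubio de Francia. Let $Mh=\sup_tJ_t|h|$. For positive $h\in L^2$ put $w=\sum_{k\ge0}(2\|M\|_2)^{-k}M^kh$. Then $w\ge h$, $\|w\|_2\le2\|h\|_2$ and $J_tw\le Cw$. By symmetry,
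$$\int|J_tf|^2w\le\int|f|^2J_tw\le C\int|f|^2w.$$
So \eqref{dw} shows that $b=\log w$ satisfies $\|b\|_{\BMO(L)}\le C$.

There is therefore $z\in(0,1)$, independent of $h$, such that $w^zRw^{-z}=\sum_{k\ge0}z^k\ad_b^kR/k!$ has norm at most $2$ on $L^2$. With $q=2/(1-z)$, H\"older's inequality gives
$$\int|Rf|^2h^{2z}\le4\int|f|^2w^{2z}\le C\|f\|_q^2\,\|h\|_2^{2z}.$$
Taking the supremum over $h$ shows that $R$ is bounded on $L^q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-w}]
For sets $E,F$ write $\omega=(\sup_Fw/\inf_Ew)^{1/p}$.

(a) The operator $R$ has norm at most $K$ on $L^p_w$ and, by duality, on $L^{p'}_{w^{1-p'}}$. So $\varrho_p(E,F)\le K^2\omega$ by H\"older's inequality. For disjoint sets, Proposition \ref{p-low} gives
$$\delta_p(E,F)\le C\min(1,K^{2r}\omega^r)^{(1-\eta)/r}.$$
If $m(E\cap F)>0$, then $\omega\ge1$ and this bound is trivial. Choose $\eta<1-r$, and apply Lemma \ref{l-sum} to $J_t$ and the weight $w^r$.

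(b) Let $s=p/(2-p)$. By \eqref{dw}, $\delta_s(E,F)^{1/2}\le[w^r]_{A^s_L}^{1/2}\,\omega^{r(2-p)/2}$. The exponent of $\omega$ exceeds $1$. Apply Proposition \ref{p-up}(a) with $\eta$ small, and then Lemma \ref{l-sum}.

(c) By \eqref{dw}, $\delta_p(E,F)\le\min(1,[w^r]_{A^p_L}^{1/r}\omega)^r$. Apply Proposition \ref{p-up}(c) with $r(1-\eta)>1$, and then Lemma \ref{l-sum}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-bloom}]
{\bf The lower bound.}
Let $N=\|[b,\bR]:L^p_\mu\to L^p_\lambda\|$ and $d=d_b(E,F)>0$. After changing the sign of $b$ and adding a constant, we may assume that $b\ge d$ on $E$ and $b\le0$ on $F$. Let $G=\{b\ge d/2\}$. By Lemma \ref{l-gap}, both $\one_GR\one_F$ and $\one_ER^*\one_{X\setminus G}$ have norm at most $2N/d$ from $L^p_\mu$ to $L^p_\lambda$.

Put $\mu'=\mu^{1-p'}$ and $\lambda'=\lambda^{1-p'}$. For $f$ supported in $F$ and $g$ supported in $E$, H\"older's inequality and duality give
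\begin{align*}
\int|Rf||Rg|&\le\|\one_GRf\|_{L^p_\lambda}\|Rg\|_{L^{p'}_{\lambda'}}+\|Rf\|_{L^p_\mu}\|\one_{X\setminus G}Rg\|_{L^{p'}_{\mu'}}\\
&\le\frac{4KN}d\|f\|_{L^p_\mu}\|g\|_{L^{p'}_{\lambda'}} .
\end{align*}
Hence $d\,(\inf_E\lambda/\sup_F\mu)^{1/p}\varrho_p(E,F)\le4KN$. Proposition \ref{p-low} with $1-\eta=1/\theta$ gives $\delta_p(E,F)^\theta\le C\varrho_p(E,F)$. This proves (a).

\medskip\noindent{\bf The upper bounds.}
Let $S=R$ in (b), and $S=\bR$ in (c). By Proposition \ref{p-up} and \eqref{dp}, there is $\kappa>\theta$ such that
$$\|\one_ES\one_F\|_p\le C\delta_p(E,F)^\kappa\qquad\text{for all }E,F.$$
We may assume that $\|b\|_{\mu,\lambda,\theta}\le1$, and we work on a set where $b$ is bounded. For $i=(i_1,i_2)\in\mathbb Z^2$ put
$$X_i=\{2^{i_1}\le\lambda^{1/p}<2^{i_1+1},\ \ 2^{i_2}\le\mu^{1/p}<2^{i_2+1}\}.$$
By \eqref{dp}, $\delta_p(E,F)\le\delta_p(F,E)^{c_p}$ with $c_p>0$. Applying \eqref{dw} to $\lambda$ and to $\mu$, with the sets in either order, we therefore get
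\begin{equation}\label{decay}
\delta_{ij}:=\delta_p(X_i,X_j)\le C2^{-c|i-j|}.
\end{equation}

Fix $i$ and $j$. The complement of the diagonal in $\R^2$ is the disjoint union of the products $I\times I'$, where $I,I'$ are distinct non-adjacent dyadic intervals of the same length with adjacent parents. Take such a pair, of length $2^l$, and put
$$E=X_i\cap b^{-1}(I),\qquad F=X_j\cap b^{-1}(I'),\qquad x_l=2^{l+i_1-j_2}.$$
Then $d_b(E,F)\ge2^l$, so $\delta_p(E,F)^\theta\le2/x_l$. On $E\cup F$, the function $b$ differs from a constant by at most $2^{l+1}$. Therefore
$$\|\one_E[b,S]\one_F:L^p_\mu\to L^p_\lambda\|\le Cx_l\min\big(\delta_{ij},x_l^{-1/\theta}\big)^\kappa .$$
For fixed $l$, the pairs fall into four families according to the offset of $I'$ from $I$. Within each family the blocks act from disjoint sets to disjoint sets. So the same bound holds for the sum over all pairs of length $2^l$.

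After all pairs of length at least $2^l$ are removed, what remains consists of equal or adjacent intervals of length $2^l$. Its norm is $O(x_l)$, which tends to $0$ as $l\to-\infty$. Since $\kappa>\theta$, summation over $l$ gives
$$\|\one_{X_i}[b,S]\one_{X_j}:L^p_\mu\to L^p_\lambda\|\le C\delta_{ij}^{\kappa-\theta}.$$
For fixed $i-j$ these blocks again act from disjoint sets to disjoint sets. By \eqref{decay}, the sum over $i-j\in\mathbb Z^2$ converges. This proves (b) and (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part IV: Riesz transforms on manifolds and weights}, Math. Z. 260 (2008).

\bibitem{Ba} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987.

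\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Bi} E. Bishop, \emph{A constructive ergodic theorem}, J. Math. Mech. 17 (1968).

\bibitem{Bl} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. 292 (1985).

\bibitem{BL} T. A. Bui and F. K. Ly, \emph{Hardy and BMO spaces for the Laplacian with drift}, arXiv:2611.32470.

\bibitem{CDLY} P. Chen, X. T. Duong, J. Li and L. Yan, \emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976).

\bibitem{DKP} K. Domelevo, C. Kriegler and S. Petermichl, \emph{$H^\infty$ calculus for submarkovian semigroups on weighted $L^2$ spaces}, arXiv:1910.03979.

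\bibitem{DPS} K. Domelevo, S. Petermichl and K. A. \v Skreb, \emph{Continuous sparse domination and dimensionless weighted estimates for the Bakry--Riesz vector}, available on arXiv.

\bibitem{DGKLWY} X. T. Duong, R. Gong, M.-J. S. Kuffner, J. Li, B. D. Wick and D. Yang, \emph{Two weight commutators on spaces of homogeneous type and applications}, arXiv:1809.07942.

\bibitem{DHLWY} X. T. Duong, I. Holmes, J. Li, B. D. Wick and D. Yang, \emph{Two weight commutators in the Dirichlet and Neumann Laplacian settings}, arXiv:1705.06858.

\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{The distance in BMO to $L^\infty$}, Ann. of Math. 108 (1978).

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. 367 (2017).

\bibitem{Hy} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. 156 (2021).

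\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem{Ne} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. 87 (1983).

\bibitem{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005).

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
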